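# Long flights and a continuously varying diffusion exponent for damped particles in a strong random force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a damped particle in a strong one-dimensional random force, in the part of the asymptotic phase diagram where its diffusion constant has remained undetermined. Let $\chi$ and $\omega$ be the dimensionless force and damping. For a spatially Gaussian force renewed at Poisson times, we prove that the diffusion constant scales as $(\chi/\omega^2)^{1+o(1)}$ throughout the underdamped minimum-tracking regime. At fixed $\omega$ it scales as $\chi^{\theta(\omega)+o(1)}$. The exponent follows from an explicit moment condition, equals $4/3$ for small $\omega$, and takes every value in $(1,4/3]$. For a smoothly evolving Gaussian force, we prove that the mean-square jump from a disappearing minimum also grows as $(\chi/\omega^2)^{1+o(1)}$.

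## I. Introduction

A particle driven by a random force and slowed by viscous drag spreads diffusively at long times. In one dimension it obeys

$$m\dot x=p,\qquad \dot p=-\gamma p+f(x,t),\tag{1}$$

and its diffusion constant is $\mathcal D_x=\lim_{t\to\infty}\langle x^2(t)\rangle/2t$. If the force has size $\sigma$, correlation length $\xi$ and correlation time $\tau$, then $\mathcal D_x\tau/\xi^2$ is a function of

$$\chi=\sigma\tau^2/(m\xi),\qquad \omega=\gamma\tau .\tag{2}$$

Mehlig, Wilkinson, Bezuglyy, Gustavsson and Nakamura [1] divided the $\chi$–$\omega$ plane into asymptotic regimes. Consider large $\chi$. For $\omega\ll1$ (regime II) the particle is fast, and $\mathcal D_x\sim(\xi^2/\tau)\chi^{4/3}\omega^{-5/3}$ [2,3]. For $\chi^{1/2}\ll\omega\ll\chi$ (regime IIIb) it follows minima of the potential. By assuming that it jumps to a neighbouring minimum when its own disappears, Ref. [1] estimated $\mathcal D_x\approx\sqrt8\,\pi\xi^2/\tau$.

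Between these lies the underdamped minimum-tracking regime IIIa, $1\ll\omega\ll\chi^{1/2}$, for which Ref. [1] has no separate formula. The known expressions on its two sides differ by a factor $\chi^{4/3}$. Later work on persistent forcing [4,5] concerns Lyapunov exponents and caustics, and to our knowledge this gap has not been filled. Here we determine the exponent of $\mathcal D_x$ in regime IIIa and across its boundary with regime II. That boundary turns out to be a regime of its own, containing a sharp transition.

At each instant we take $f$ to be a stationary Gaussian function of $x$ with zero mean and the spatial correlations used in Ref. [1]. We consider two kinds of time dependence:

$$C(x,t)=\sigma^2e^{-x^2/2\xi^2}\times\begin{cases}e^{-|t|/\tau}&\text{(renewing force)},\\ e^{-t^2/2\tau^2}&\text{(smooth force)}.\end{cases}\tag{3}$$

The *renewing force* is constant in time during epochs of independent exponential length, with mean $\tau$. It is drawn afresh in each epoch. A related telegraph forcing was used in Ref. [6]. The *smooth force* is jointly Gaussian in $x$ and $t$, and is the one simulated in Ref. [1].

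## II. Summary of results and physical picture

We first describe the mechanism heuristically. On scales larger than $\xi$ the potential is a random walk. A weakly damped particle released from rest travels until the potential returns to its initial level, so it passes a distance $y$ with probability of order $(\xi/y)^{1/2}$. Friction cuts this tail off at

$$\ell=\xi\,\big[(2\pi)^{1/4}\chi/\omega^2\big]^{2/3}.\tag{4}$$

The mean-square jump is therefore of order $\xi^{1/2}\ell^{3/2}\sim\xi^2\chi/\omega^2$, and it is dominated by rare long flights.

When $\omega$ is finite, the particle may still be moving when the force changes, and it can then fall into a still deeper well. Because the potential is scale invariant, each epoch multiplies the speed by a random factor $M$.

This factor is constructed as follows. Let $B$ be a two-sided standard Brownian motion. For a phase point $z=(x,v)$ in the potential $-B$, let $\mathcal A(z)$ be the region enclosed by the undamped orbit through $z$. Start at $z_0=(0,1)$, and draw $z_{j+1}=(x_{j+1},v_{j+1})$ uniformly from $\mathcal A(z_j)$. With $\lambda=1/\omega$, define the law of $M$ by

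$$\langle g(M)\rangle=\sum_{j\ge1}\lambda(1-\lambda)^{j-1}\langle g(|v_j|)\rangle .\tag{5}$$

For $\omega\ge1$, $M$ is thus the speed after a geometric number of draws. We show below that (5) continues analytically to a probability law for every $\omega>0$. Put

$$\beta(\omega)=\sup\{b\in[0,2):\langle M^b\rangle\le1\},\qquad\theta(\omega)=\frac43-\frac{\beta(\omega)}6 .\tag{6}$$

**Theorem 1.** For the renewing force, let $\chi/\omega^2\to\infty$, either with $\omega>0$ fixed or with $\omega\to\infty$ at any rate. Then

$$\mathcal D_x=\frac{\xi^2}{\tau}\Big(\frac{\chi}{\omega^2}\Big)^{\theta+o(1)},\tag{7}$$

where $\theta=\theta(\omega)$ in the first case and $\theta=1$ in the second.

**Theorem 2.** The function $\theta(\omega)$ is continuous. It equals $4/3$ for all sufficiently small $\omega$, and $1<\theta\le19/15$ for $\omega\ge1$. For large $\omega$, $c/\omega\le\theta-1\le1/(2\omega)$, where $c>0$ is a constant.

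In particular $\theta$ is not analytic in $\omega$. The transition is one of trapping: if $\xi\to0$ at fixed $\sigma^2\xi$, then (7) gives $\mathcal D_x=\xi^{\beta/4+o(1)}$, which vanishes as a power exactly when $\beta>0$.

Along the rays $\omega\sim\chi^\nu$, $\chi\to\infty$, the phase diagram now reads as follows.

| Regime | Ray | Power of $\chi$ in $\mathcal D_x$ | Origin |
|---|---|---|---|
| II | $\nu<0$ | $4/3-5\nu/3$ | [2,3] |
| boundary | $\omega$ fixed | $\theta(\omega)$ | Theorem 1 |
| IIIa | $0<\nu<1/2$ | $1-2\nu$ | Theorem 1 |
| IIIb | $1/2<\nu<1$ | $0$ | [1] |
| Ia | $\nu>1$ | $2-2\nu$ | [1] |

The long flights are not an artefact of sudden renewal. For the smooth force, choose a disappearing minimum with the Kac–Rice weight used in Ref. [1]. Freeze the force at that instant, and let $J$ be the distance from this point to the place where the released particle comes to rest.

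**Theorem 3.** For the smooth force, as $\chi/\omega^2\to\infty$,

$$\langle J^2\rangle=\xi^2(\chi/\omega^2)^{1+o(1)}.\tag{8}$$

Several ingredients have precedents. Jespersen and Fogedby [7] identified the length $\ell$ for a frozen white-noise force and simulated the stopping of fast particles. Dean and Majumdar [8] solved for the period of undamped motion in a Brownian potential. Averaging across separatrices, with capture probabilities proportional to areas, is classical for a fixed smooth potential [9,10]. Our potential has separatrices on all scales, so we prove the version we need. The condition $\langle M^\beta\rangle=1$ is that of Kesten's theory of random recursions [11].

Section III treats a single epoch, Sec. IV derives (5) and Theorem 2, Sec. V proves Theorem 1, and Sec. VI proves Theorem 3.

## III. Motion in a frozen force

Measure length in units of $\ell$ and time in units of $1/\gamma$. Put $a=\xi/\ell$ and $\eta=a^{1/4}$, so that $\eta^{-6}=(2\pi)^{1/4}\chi/\omega^2$. An epoch has exponential length $T$ with mean $\omega$. During it, $\dot x=v$ and

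$$\dot v=-v+W'(x),\qquad W(x)=\int\frac{e^{-y^2}}{\sqrt\pi}\,[B(x+ay)-B(ay)]\,dy .\tag{9}$$

The function $r^{-2}W(r^4x)$ has the law of $W$ with $\eta$ replaced by $\eta/r$. Also, $W-B$ is the increment of a continuous stationary Gaussian process with amplitude $\sqrt a$ and length scale $a$. The Gaussian tail bound for its maximum on each cell of length $a$ gives, for $a\le1$ and $y,z\ge1$,

$$\mathbb P\Big(\sup_{|x|\le z}|W-B|>y\sqrt a\Big)\le C(z/a)e^{-cy^2}.\tag{10}$$

Throughout, $c,C>0$ and $\rho\in(0,1)$ are constants that may change from line to line. They do not depend on $\eta$ or on the initial velocity. They may depend on a fixed $\omega$, but are uniform as $\omega\to\infty$.

Start the particle at $x=0$ with velocity $u$. Write $u'=v(T)$, $\Delta=x(T)$ and $R=\sup_{t\ge0}|x(t)|$. The energy balance is

$$\tfrac12v^2=\tfrac12u^2+W(x)-\int_0^tv^2\,dt' .\tag{11}$$

The particle therefore stays in the interval $I$ around $0$ on which $u^2/2+W\ge0$. Both $v^2/2$ and $\int_0^\infty v^2dt$ are at most $h=u^2/2+\max_IW$.

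**Lemma 1.** Let $r=\max(|u|,\eta)$, $0<b<2$ and $n\ge2$.

(a) $\langle h^{b/2}\rangle\le Cr^b$.

(b) $\langle R^2\rangle\le C(1+u^{32})$ and $\langle u'^{32}\rangle\le\rho u^{32}+C$.

(c) If $|u|\le1$, then $\langle R^n\rangle+\langle|u'|^n\rangle\le Cr^b$.

*Proof.* (a) By scaling we may take $r=1$ and $a\le1$. By (10), $|W-B|\le C\sqrt{\log z}$ on $[-z,z]$ except with probability $C/z$. The reflection principle then gives $\mathbb P(I\not\subset[-z,z])\le C(\log z/z)^{1/2}$. Taking $z=y^2/(C\log y)$ and bounding the maximum of $B$ on $[-z,z]$ gives $\mathbb P(h>y)\le C\log y/y$. This proves (a), and also $\langle R^{b/4}\rangle\le Cr^b$.

(b) Let $\Gamma(z)$ be one plus the largest oscillation of $W$ on a unit interval within $[-z-1,z+1]$. Then $\mathbb P(\Gamma(z)>y)\le C(1+z)e^{-cy^2}$. Put $\bar W(x)=\int_0^1W(x+y)\,dy$ and $Y=v^2/2-W+\bar W$. While $|x|\le z$, both $|W-\bar W|$ and $|\bar W'|$ are at most $\Gamma$. Hence $\dot Y=-v^2+\bar W'v\le-Y+3\Gamma^2/2$, and

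$$v^2(t)\le u^2e^{-t}+7\Gamma(z)^2 .\tag{12}$$

Take $z\ge(2+|u|)^{16}$. If $\Gamma(z)\le z^{1/16}$, the kinetic energy in $[-z,z]$ is at most $4z^{1/8}$, and any larger fall of $W$ stops the particle. On each block of length $z^{1/2}$, $B$ falls by $z^{1/4}/2$ with probability at least $1/4$, independently of the other blocks. Together with (10), this gives $\mathbb P(R>z)\le Ce^{-cz^{1/8}}$.

It follows that $\langle R^n\rangle\le C(1+|u|)^{16n}$ and $\langle\Gamma(R)^n\rangle\le C(1+|u|)$ for every $n$. Now use (12) and $\langle e^{-16T}\rangle<1$.

(c) For $|u|\le1$, all moments of $R$ and $u'$ are bounded. Apply Hölder's inequality between a high moment and the bounds in (a), taken with a slightly larger $b$. ∎

The bound on the dissipation has two consequences:

$$\langle|u'|^b\rangle\le\omega^{-b/2}\langle h^{b/2}\rangle,\qquad\mathbb P(|u'|\le\delta)\ge c.\tag{13}$$

The first follows from Jensen's inequality, since the density of $T$ is at most $1/\omega$. The second holds for fixed $\delta>0$ and bounded $u$, since the total time spent with $|v|>\delta$ is at most $h/\delta^2$.

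**Lemma 2.** Fix $R_0\ge1$ and let $0\le u\le1$. The probability that $\Delta\ge R_0$ and $|u'|\le1$ is at least $\eta^{2+o(1)}$. If $u\ge\delta$ for a fixed $\delta>0$, it is at least $c$.

*Proof.* We first arrange that

$$3x\le u^2/2+W(x)\le2\quad\text{for }0\le x\le1/4 .\tag{14}$$

If $u\ge\delta$, it suffices that $B$ stay close to the line $3x$, which has probability at least $c$.

For general $u$, put $L=\log(1/\eta)$, $N=L^{3/4}$ and $\hat B(y)=B(ay)/\sqrt a$. Fix a small $\kappa>0$ and impose two conditions.

- *Start.* $|\hat B(y)-y|\le\kappa$ for $-N\le y\le2N$. This has probability at least $e^{-CN}=\eta^{o(1)}$.
- *Escape.* $3x+N\sqrt a/2\le B(x)\le1.4$ for $2Na\le x\le1/4$. Given the first condition, $B$ starts at least $\sqrt a$ above the lower boundary, so this has probability at least $c\sqrt a=c\eta^2$.

Except with probability $\eta^{10}$, we also have $|\hat B(y)|\le L(1+|y|)$ for all $y$, and $|W-B|\le C\sqrt{aL}$ on $[0,R_0+4]$. Equation (9) then shows that $F(y)=\sqrt a\,W'(ay)$ is within $O(\kappa)$ of $1$ in $C^2[0,N]$. This gives (14) for $x\le Na$. For larger $x$, (14) follows from $N\gg\sqrt L$.

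On its first passage the particle has kinetic energy $k(x)=u^2/2+W(x)-\int_0^xv\,dx'$. By (14), $v\le2$ and so $x\le k(x)\le2$. The particle reaches $x=1/4$ in a bounded time, with $1/4\le k\le2$.

Next require $W(x)-W(1/4)$ to lie within $1/100$ of the piecewise linear function with slope $1$ on $[1/4,R_0+3]$ and slope $-4$ on $[R_0+3,R_0+4]$. This can be imposed through the later increments of $B$, at a constant cost in probability. Since $k'=W'-\sqrt{2k}$, comparison with $k'=1-\sqrt{2k}$ keeps $k$ in $[0.24,2.01]$ up to $x=R_0+3$.

From there the particle lacks the energy to reach either $R_0$ or $R_0+4$. It is therefore trapped in $[R_0,R_0+4]$ after a bounded time, and its total dissipation is bounded. The times at which $x<R_0$ or $|v|>1$ have bounded measure, and $T$ avoids them with probability at least $c$. ∎

## IV. Adiabatic regime

For $\eta\ll|u|\ll1$ the particle oscillates many times per damping time, in a well much wider than the correlation length.

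**Lemma 3.** Fix $\omega>0$, and let $u\to0$ and $\eta/u\to0$. Then $|u'/u|$ converges to $M$ in law and in all moments of order $0<b<2$. The total variation distance between the laws of $u'$ and $-u'$ tends to zero.

*Proof.* Take $u>0$. Rescale $x$ by $u^4$ and $v$ by $u$, and put $\mu=u^3$. The particle starts at $(0,1)$ and obeys $\dot x=v/\mu$, $\dot v=-v+W'/\mu$. The rescaled $a$ tends to zero, so $W\to B$ locally uniformly for almost every $B$.

Let $g(v)$ be either a fixed bounded continuous even function, or a sequence of odd measurable functions with $|g|\le1$. Define

$$G(z)=\lambda\int_0^\infty e^{-\lambda t}g(v(t))\,dt$$

along the trajectory starting at $z$. We must find the limit of $\langle G(0,1)\rangle$. Assume first that $\lambda\le1$.

*Step 1: weak limits.* Fix $B$ and put $E=v^2/2-W(x)$. Write $G_\pm(x,E)$ for the values of $G$ at the two signs of $v$. The generator of the flow is $\mathcal L=\mu^{-1}v\,\partial_x-v^2\partial_E$. We have $\mathcal LG=\lambda(G-g)$, and the flow has divergence $-1$. So for compactly supported smooth $\varphi$,

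$$\int G\,\mathcal L\varphi\,dx\,dv=\int[(1-\lambda)G+\lambda g]\,\varphi\,dx\,dv .\tag{15}$$

Pass to a subsequence on which $G_\pm$ converge weak-* to $\bar G_\pm$. Along a stretch of trajectory where $|v|$ is bounded below, $G$ changes by $O(\mu)$. The map between the energies at the two ends is within $O(\mu)$ of the identity in $C^1$. Hence $\bar G_\pm$ do not depend on $x$ within a well, and the weak convergence in $E$ holds at each fixed $x$.

Now take $\varphi=\alpha(E)\zeta(x)$, with $\alpha$ supported in a narrow window. Let $\zeta$ rise from $0$ to $1$ inside a well, and return to $0$ inside a barrier that these energies cannot enter. Equation (15) gives $\int(G_+-G_-)\alpha\zeta'\,dx\,dE=O(\mu)$. Thus $\bar G_+=\bar G_-$, and the common value $\bar G$ is constant on undamped orbits.

*Step 2: identification.* Take $\varphi=\alpha(E)$ between two points $x_1<x_2$ lying inside such barriers, and $\varphi=0$ elsewhere. Then $\mathcal L\varphi=-v^2\alpha'(E)$. We have $dx\,dv=dx\,dE/|v|$, and the weights $|v|^{\pm1}$ converge locally in $L^1$, so we may pass to the limit in (15).

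Since $\alpha$ is arbitrary and $\oint|v|\,dx$ is the enclosed area, we obtain for almost every $E$

$$\sum_{\mathcal A}|\mathcal A|\,\bar G(\partial\mathcal A)=\sum_{\mathcal A}\int_{\mathcal A}[(1-\lambda)\bar G+\lambda g]\,dx\,dv .$$

The sums run over the wells at level $E$ between $x_1$ and $x_2$. Except at the countably many levels of local extrema of $B$, barriers occur arbitrarily close to each end of a well. Letting rational $x_1,x_2$ approach these ends isolates one term:

$$\bar G=(1-\lambda)\Pi\bar G+\lambda\Pi g,\tag{16}$$

where $\Pi\phi(z)$ is the mean of $\phi$ over $\mathcal A(z)$. For odd $g$, the term containing $g$ vanishes already in (15).

Equation (16) is a contraction in the supremum norm. Its only bounded solution is $\bar G=\sum_j\lambda(1-\lambda)^{j-1}\Pi^jg$ in the even case, and $\bar G=0$ in the odd case. The full sequence therefore converges weakly.

*Step 3: smoothing of the initial energy.* Weak convergence does not yet control the single point $(0,1)$. By homogeneity, however, $\langle G(0,1)\rangle$ equals the average of $\langle G(y,1)\rangle$ over $y\in[0,s]$.

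Let $k_y(x)$ solve $k'=W'-\mu\tilde v(k)$ with $k_y(y)=1/2$. Here $\tilde v$ is smooth, nondecreasing, bounded with bounded derivative, and equal to $\sqrt{2k}$ on $[1/4,1]$. Put $E(y)=k_y(s)-W(s)$. On the event $\mathcal O$ that $B$ oscillates by less than $1/8$ on $[0,s]$, this is eventually the true energy of arrival at $x=s$. On that event,

$$\int_0^sG(y,1)\,dy=\int G_+(s,E)\,\varrho_\mu(E)\,dE+O(\mu),$$

where $\varrho_\mu$ is the density of the image of $dy$ under $y\mapsto E(y)$.

We claim that $\langle\int|\varrho_\mu-\varrho|\,dE\rangle\to0$, where $\varrho$ is the occupation density of $1/2-B$ on $[0,s]$. The proof adapts the usual second-moment argument for occupation densities [12].

Let $y<y'$ and $d=y'-y\ge2a$. The variance $\sigma_d^2$ of $W(y')-W(y)$ lies between $d-a$ and $d$. Write this increment as $\sigma_d\mathcal N$, and condition on the part of $W$ independent of $\mathcal N$. The covariance of $W'$ is positive, so differentiating the equation for $k_y$ gives $\partial k_y(y')/\partial\mathcal N\ge(1-C\mu)\sigma_d$. Also $|E(y)-E(y')|\ge(1-C\mu)|k_y(y')-1/2|$. Hence

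$$\limsup_{\varepsilon\to0}\frac{\mathbb P(|E(y)-E(y')|<\varepsilon)}{2\varepsilon}\le\frac{1+C\mu}{\sqrt{2\pi}\,\sigma_d},\tag{17}$$

and the bound in fact holds for every $\varepsilon>0$.

To handle nearby points, divide $[0,s]$ into cells of length $2a$, and note that $E'(y)=(1+O(\mu))(\mu-W'(y))$. Discard the points where $|W'-\mu|<a^{-3/8}$. Also discard the cells containing more than $a^{-1/8}$ zeros of $W'-\mu$. Rice's formula bounds the mean number of zeros per cell by a constant, so the expected discarded length is $O(a^{1/8})$.

Each cell now contributes at most $Ca^{1/4}$ to the remaining density $\tilde\varrho_\mu$. Equal or adjacent cells therefore contribute $O(a^{1/4})$ to $\int\tilde\varrho_\mu^2\,dE$. Using (17) for the other pairs,

$$\limsup\Big\langle\int\tilde\varrho_\mu^2\,dE\Big\rangle\le\int_0^s\!\!\int_0^s\frac{dy\,dy'}{\sqrt{2\pi|y-y'|}}=\Big\langle\int\varrho^2\,dE\Big\rangle .$$

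Since $E(y)\to1/2-B(y)$ uniformly, $\tilde\varrho_\mu\to\varrho$ weakly in $L^2(\mathbb P\otimes dE)$. The bound on the norm makes this convergence strong. The total masses also converge, which proves the claim.

*Step 4: conclusion.* On $\mathcal O$, Steps 2 and 3 give $\int_0^sG(y,1)\,dy\to\int_0^s\bar G(y,1)\,dy$ in mean. Since $\mathbb P(\mathcal O)\to1$ as $s\to0$, we obtain $\langle G(0,1)\rangle\to\langle\bar G(0,1)\rangle$. This is (5) in the even case and zero in the odd case.

The functions $\langle G(0,1)\rangle$ are analytic and locally bounded in $\operatorname{Re}\lambda>0$. Vitali's theorem extends the convergence to every $\lambda>0$. Lemma 1(a) supplies tightness and convergence of the moments. ∎

We now establish the properties of the exponent.

*Proof of Theorem 2.* We work in the rescaled variables of Lemma 3.

First, $\mathbb P(M\le1/2)\ge c$, uniformly in $\omega$. Indeed, with probability at least $1/2$, we have $|I|\le C$, and $W$ varies by less than $1/16$ over any distance $c$ in $I$. Between successive turning points the particle then spends at most $2C\mu$ at speeds above $1/2$. Slowing from $1/2$ to $0$ takes a distance at least $c$, and so a time at least $2c\mu$. A fixed fraction of every time interval of length $C'\mu$ is therefore spent at $|v|\le1/2$.

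The function $\langle M^b\rangle$ is convex in $b$, and $M$ is not identically $1$. So $\langle M^b\rangle<1$ for $0<b<\beta$, and $\langle M^b\rangle>1$ for $\beta<b<2$. These moments are continuous in $\omega$, because the law of $T$ is continuous in total variation and slightly higher moments are bounded. Hence $\beta$ is continuous.

*Small $\omega$.* The flow (9) contracts area by $e^{-t}$ and the force is homogeneous. For $\omega<1$ this gives

$$\int du\,\mathbb P(|u'|\le w)=2w\langle e^T\rangle=\frac{2w}{1-\omega}.$$

Substitute $u=wy$ and let $w\to0$, $\eta/w\to0$. Fatou's lemma gives $\langle1/M\rangle\le1/(1-\omega)$. The function $\log M+1/M-1$ is nonnegative, and is at least $1-\log2$ for $M\le1/2$. Hence $\langle\log M\rangle\ge c-\omega/(1-\omega)$. For small $\omega$ this is positive, and Jensen's inequality gives $\beta=0$.

*The range $\omega\ge1$.* For the limiting potential, the gambler's ruin formula gives $\mathbb P(2h\le y)=(1-1/y)^2$ for $y\ge1$. Each $v_j$ is conditionally uniform on a symmetric subinterval of $[-\sqrt{2h},\sqrt{2h}]$. Using this fact and (13),

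$$\langle M^b\rangle\le\frac{8}{(2-b)(4-b)}\min\Big\{\frac1{1+b},\,(2\omega)^{-b/2}\Big\}.\tag{18}$$

The right side is less than $1$ at $b=2/5$. For large $\omega$ it is also less than $1$ at $b=2-3/\omega$. These give the two upper bounds on $\theta$.

For the lower bound, let $y\ge1$. With probability $1/(4y^2)$, the function $1/2+B$ reaches $2y^2$ on the right before it reaches zero. Given this event, Brownian scaling shows that with probability at least $c$ it stays above $y^2$ for a further distance $y^4$, while $|\mathcal A(z_0)|\le Cy^5$. Hence $\mathbb P(|v_1|>y)\ge c/y^2$. The first term of (5) now gives $\langle M^b\rangle\ge c/[\omega(2-b)]$ for $1\le b<2$, so $2-\beta\ge c/\omega$. ∎

## V. Diffusion constant

The velocities $u_n$ at successive renewals form a Markov chain. Its kernel $K$ commutes with $u\to-u$. We need one more fact about a single epoch, for speeds of order $\eta$.

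**Lemma 4.** Fix $A\ge1$. For small $\eta$ and $|u|\le A\eta$, the law of $w=u'/\eta$ dominates the even density

$$\frac{c}{\omega|w|}\Big(\frac{|w|}{C}\Big)^{C/\omega},\qquad0<|w|\le4A .\tag{19}$$

The mass of this density is at least $c$, also as $\omega\to\infty$.

*Proof.* Measure $x,v,t$ in units of $\eta^4,\eta,\eta^3$. The damping becomes $\epsilon=\eta^3$, and the mean epoch length becomes $\omega/\epsilon$. The force becomes a Gaussian function $F$ whose law does not depend on $\eta$.

The spectral density of $F$ is positive. So with probability at least $c$ we have $-2\le F'\le-1/2$ on $|x|\le100A$, with a zero of $F$ at some $x_*\in[20A,21A]$. The particle stays in this well. Its energy $\mathcal E$ above the bottom starts between $100A^2$ and $442A^2$.

We have $\dot{\mathcal E}\ge-2\epsilon\mathcal E$. Differentiating $\mathcal E+\epsilon(x-x_*)v/2$ gives $\mathcal E\le Ce^{-c\epsilon t}$. Thus $\mathcal E\in[w^2,4w^2]$ during a time interval of length at least $c/\epsilon$, which ends before $(C/\epsilon)\log(C/|w|)$.

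By Sturm comparison the oscillation period is bounded. So $v$ passes through $w$ at least $c/\epsilon$ times in this interval, each time with $|\dot v|\le C|w|$. Summing the density of $T$ divided by $|\dot v|$ over these passages gives (19). ∎

We now prove Theorem 1. When $\omega\to\infty$ we set $\beta=2$. Fix any $b\in(0,\beta)$, or put $b=0$ if $\beta=0$.

### A. Upper bound

Suppose first that $b>0$. For some $\delta\in(0,1)$,

$$\langle|u'|^b\rangle\le\rho|u|^b+C\eta^b\quad\text{for }|u|\le\delta .$$

For fixed $\omega$ this follows from Lemmas 3 and 1(a). For $\omega\to\infty$ it follows from (13) and Lemma 1(a). Define

$$\Phi(u)=\min(|u|,\delta)^b+\kappa u^{32},\qquad S=\{|u|\le A\eta\},$$

with $\kappa$ small and $A$ large.

If $b=0$, replace the first term of $\Phi$ by the indicator of $|u|>\delta$, and take $S=\{|u|\le\delta\}$. In this case choose $A$ and $\delta$ so that the total variation distance in Lemma 3 is at most $1/2$ for $A\eta\le|u|\le\delta$.

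In both cases $\Phi\ge c\eta^b$ outside $S$, and

$$K\Phi\le\rho\Phi+C\eta^b\,\mathbf 1_S .\tag{20}$$

This is checked in three ranges.

- For $|u|\le\delta$, use the preceding bound on $\langle|u'|^b\rangle$ and Lemma 1(c). When $b=0$, Lemma 1(b) suffices.
- For $|u|$ above a large constant, the second term of $\Phi$ contracts by Lemma 1(b), and the first cannot increase.
- In between, (13) with $\delta/2$ shows that the first term decreases by a fixed fraction. For small $\kappa$ this outweighs any increase in the second.

By (13) and Lemma 4, the two-step kernels from any bounded set of velocities have a common nonzero component. Together with (20), Harris's theorem [13] gives a unique stationary law $\pi$ and geometric convergence to it. The law $\pi$ is even, and (20) gives $\pi(\Phi)\le C\eta^b$.

We must also control correlations between the displacements in different epochs. Let $\tilde K(u,\cdot)$ be the positive part of $K(u,\cdot)-K(-u,\cdot)$. The remainder $K-\tilde K$ is an even measure, so $K$ and $\tilde K$ agree on odd functions. By Lemmas 3 and 4, $\tilde K$ has mass at most $1-c$ on $S$.

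For large $C_0$, the function $U=\Phi+C_0\eta^b$ therefore satisfies $\tilde KU\le\rho U$. By the Cauchy–Schwarz inequality, $\tilde K\sqrt U\le\sqrt{\rho U}$. Lemma 1 gives $\langle R^2\rangle\le CU(u)$. The mean displacement $d(u)=\langle\Delta\rangle$ is odd, so

$$\psi=\sum_{n\ge0}K^nd=\sum_{n\ge0}\tilde K^nd\quad\text{satisfies}\quad|\psi|\le C\sqrt U .\tag{21}$$

If $x_n$ is the position at the $n$th renewal, then $x_n+\psi(u_n)$ is a martingale. Stop it at the first renewal after time $t$. By (12), every moment of $u_n$, and hence of the range within an epoch, is bounded uniformly in $n$. The contributions of $\psi$ and of the unfinished epoch to $\langle x^2(t)\rangle$ are therefore $o(t)$. The law of large numbers shows that $\mathcal D_x$ exists and that, in the original units,

$$\mathcal D_x=\frac{\ell^2}{2\tau}\,\Sigma,\qquad\Sigma=\big\langle[\Delta+\psi(u')-\psi(u)]^2\big\rangle_\pi .\tag{22}$$

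The bounds above give $\Sigma\le C\pi(U)\le C\eta^b$.

### B. Lower bound

By (21), $|\psi|\le C_1$ on $[-1,1]$, uniformly in $\eta$. Apply Lemma 2 and its mirror image with $R_0=2C_1+1$. On the event in that lemma, the square in (22) is at least $1$. So for any fixed $\delta>0$,

$$\Sigma\ge\eta^{2+o(1)}\,\pi(|u|\le1)+c\,\pi(\delta<|u|\le1).\tag{23}$$

From $\pi(u^{32})\le C$ and (13), we have $\pi(|u|\le\delta)\ge c$. If $\beta=2$, the first term of (23) is the required bound.

Otherwise $\omega$ is fixed. Choose $q\in(\beta,2)$, and then $\Lambda>1$ such that $\langle M^q\,\mathbf 1_{M<\Lambda}\rangle>1$. By Lemma 3 we can choose new constants $A$ and $\delta<1/\Lambda$ such that, for $A\eta\le|u|\le\delta$,

$$\big\langle|u'|^q\,\mathbf 1_{|u'|\le\Lambda|u|}\big\rangle\ge(1+c)|u|^q,\qquad\langle|u'|^b\rangle\le|u|^b .$$

Consider the bounded function

$$\phi(u)=\big[\,|u|^q\,\mathbf 1_{|u|\le\Lambda\delta}-(A\eta)^{q-b}|u|^b\,\big]_+ .$$

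The two inequalities give $K\phi-\phi\ge c\eta^q$ for $A\eta\le|u|\le\delta$. The same holds for $|u|\le A\eta$, because $\phi$ vanishes there and Lemma 4 reaches the range $2A\eta\le|u'|\le4A\eta$. Finally, $K\phi-\phi$ is at least $-1$ for $\delta<|u|\le\Lambda\delta$, and is nonnegative beyond.

Stationarity gives $\pi(K\phi-\phi)=0$. Hence

$$\pi(\delta<|u|\le1)\ge c\,\eta^q\,\pi(|u|\le\delta)\ge c\,\eta^q,$$

and (23) gives $\Sigma\ge c\eta^q$.

Letting $b$ and $q$ tend to $\beta$, we conclude that $\Sigma=\eta^{\beta+o(1)}$. Since $\ell^2=\xi^2\eta^{-8}$ and $\eta^{-6}\propto\chi/\omega^2$, Eq. (22) becomes (7). This proves Theorem 1. ∎

## VI. A special case: minima that disappear smoothly

For the smooth force, minima disappear at points where $f=\partial_xf=0$. The Kac–Rice weight of such a point is $|\partial_tf\,\partial_x^2f|$ [1]. Because (3) is a product with an even, smooth time factor, $\partial_tf$ is independent of the entire force profile at that instant.

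The frozen force seen from a disappearing minimum is therefore Gaussian conditioned on $f=\partial_xf=0$, and weighted by $|\partial_x^2f|$. In terms of $F(y)=\sqrt a\,W'(ay)$, the conditioned force is

$$\tilde F(y)=F(y)-[F(0)+yF'(0)]\,e^{-y^2/2},\tag{24}$$

and the weight is $|\tilde F''(0)|$. By reflection we may take $\tilde F''(0)>0$. The released particle follows the unique orbit that leaves the origin to the right with zero kinetic energy.

*Proof of Theorem 3.* The potential of (24) differs from $W$ by at most $C\sqrt a\,(|F(0)|+|F'(0)|)$. It therefore satisfies (10) and has the same scaling property. The proof of Lemma 1 then gives $\langle R^n\rangle\le C\eta^b$ for all $n\ge2$ and $b<2$. The weight has all moments, so Hölder's inequality yields $\langle J^2\rangle\le\ell^2\eta^{2-o(1)}$.

For the lower bound, use the event constructed in Lemma 2 with $R_0=1$. On this event,

$$\tilde F(y)=1-e^{-y^2/2}+O\big(\kappa\min(y^2,1)\big),\qquad0\le y\le N .$$

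The weight is thus at least $1/2$. The force is positive on $(0,Na]$, so the particle cannot stop there. Condition (14) holds for $x\ge a$, and the rest of the construction traps the particle beyond $x=1$. The event has probability $\eta^{2+o(1)}$. Hence $\langle J^2\rangle=\ell^2\eta^{2+o(1)}$, which is (8). ∎

We close with the limits of these results. The estimate of $\mathcal D_x$ in Ref. [1] multiplies the rate at which minima disappear by a squared jump length. It treats jumps as independent and minima as equally likely to be occupied. Under the same assumptions, Theorem 3 replaces that estimate by $(\xi^2/\tau)(\chi/\omega^2)^{1+o(1)}$ in regime IIIa, in agreement with Theorem 1.

We have not proved those assumptions for the smooth force, so Theorem 1 itself is established only for the renewing force. The function $\theta(\omega)$ may depend on the time correlations, and we have not shown that it is monotone. The results also rely on the potential being a random walk, and do not apply to stationary potentials such as that of Ref. [5].

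## References

[1] B. Mehlig, M. Wilkinson, V. Bezuglyy, K. Gustavsson and K. Nakamura, Phys. Rev. E **80**, 011139 (2009); arXiv:0901.3077.

[2] E. Arvedson, M. Wilkinson, B. Mehlig and K. Nakamura, Phys. Rev. Lett. **96**, 030601 (2006).

[3] V. Bezuglyy, B. Mehlig, M. Wilkinson, K. Nakamura and E. Arvedson, J. Math. Phys. **47**, 073301 (2006).

[4] K. Gustavsson and B. Mehlig, J. Stat. Phys. **153**, 813 (2013).

[5] J. Meibohm and B. Mehlig, *Heavy particles in a persistent random flow with traps*, arXiv:1902.04354.

[6] G. Falkovich, S. Musacchio, L. Piterbarg and M. Vucelja, Phys. Rev. E **76**, 026313 (2007).

[7] S. Jespersen and H. C. Fogedby, *Ballistic motion in quenched random environments*, arXiv:cond-mat/0108461.

[8] D. S. Dean and S. N. Majumdar, *The exact distribution of the oscillation period in the underdamped one-dimensional Sinai model*, arXiv:cond-mat/0110508.

[9] A. I. Neishtadt, *Averaging method for systems with separatrix crossing*, arXiv:1705.04347.

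[10] M. Brin and M. Freidlin, Ergodic Theory Dynam. Systems **20**, 55 (2000).

[11] H. Kesten, Acta Math. **131**, 207 (1973).

[12] D. Geman and J. Horowitz, Ann. Probab. **8**, 1 (1980).

[13] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. (Cambridge University Press, 2009), Chaps. 15–17.
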